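\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[lemma]{Definition}

\title[The critical window of one-dimensional excitable media]{The critical window of one-dimensional excitable media with variable interaction range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $\kappa$-color cyclic cellular automaton (CCA) and firefly cellular automaton (FCA) with interaction range $r$ on $\Z$, started from uniformly random colors. Aguirre, Lyu and Sivakoff identified three phases of these systems, and we strengthen their result in each phase. First, both systems fixate whenever $\kappa\ge 4r+2$; the earlier bound was about $r<0.146\kappa$. Second, clustering is not confined to $r$ within distance one of $\kappa/2$. It holds throughout a window $(1-\eps_0)\kappa/2\le r<\kappa/2$ whose width is linear in $\kappa$. In this window, and in the critical cases whose rate was known up to constants, the density of disagreeing edges is asymptotic to $ct^{-1/2}$. We compute $c$ when $\kappa=2r+1$. Third, every site of the FCA is eventually $(\kappa+1)$-periodic in the whole range $\kappa/2<r<\kappa-1$. This was known only for the smallest such $r$.
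\end{abstract}

\maketitle

\section{Introduction}

In an excitable medium, each unit of a network responds to a signal from a neighbor and then passes the signal on. We consider two discrete examples. The cyclic cellular automaton (CCA) \cite{BG,F90} describes cyclic competition between species, and the firefly cellular automaton (FCA) \cite{Lyu} describes pulse-coupled oscillators. Aguirre, Lyu and Sivakoff \cite{ALS} equipped both with an interaction range. For integers $\kappa\ge3$ and $r\ge1$, a coloring $\Z\to\Z_\kappa=\Z/\kappa\Z$ is updated by
\begin{align*}
\text{(CCA)}\quad \eta_{t+1}(x)&=\begin{cases}\eta_t(x)+1&\text{if $\eta_t(y)-\eta_t(x)\in\{1,\dots,r\}$ for some $y=x\pm1$,}\\ \eta_t(x)&\text{otherwise,}\end{cases}\\
\text{(FCA)}\quad X_{t+1}(x)&=\begin{cases}X_t(x)&\text{if $X_t(x)\in\{1,\dots,r\}$ and $X_t(y)=0$ for some $y=x\pm1$,}\\ X_t(x)+1&\text{otherwise.}\end{cases}
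\end{align*}
We write $\xi_t$ for either system. Under $\P$ the initial colors are independent and uniform. We set $\Lambda=1$ for CCA and $\Lambda=\kappa$ for FCA; this is the natural unit of time.

A site is \emph{excited} at time $t$ if the first alternative of its rule applies. Let $\cE_t(x)$ be the number of times before $t$ at which $x$ is excited. The system \emph{fixates} if a.s.\ every site is excited finitely often, and \emph{fluctuates} if a.s.\ every site is excited infinitely often. It \emph{clusters} if $\P(\xi_t(0)\ne\xi_t(1))\to0$.

The main theorem of \cite{ALS} describes three regimes. Both systems fixate for $r<\lfloor\frac{2-\sqrt2}{4}\kappa\rfloor\approx0.146\kappa$. They cluster at the single value $r=\lfloor(\kappa-1)/2\rfloor$ for CCA and $r=\lfloor\kappa/2\rfloor$ for FCA, with rate $\Theta(t^{-1/2})$ except for CCA with $\kappa$ even. For larger $r$, every site of the CCA is eventually excited at each step, and every site of the FCA is eventually $(\kappa+1)$-periodic if $\kappa\ge 5$ and $r=\lfloor\kappa/2\rfloor+1$.

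These results leave open whether fixation persists essentially up to $r=\kappa/2$. Our main theorem shows that it does not, and improves each of the three regimes.

\begin{theorem}[Phases of CCA/FCA]\label{thm:1}
There is an absolute constant $\eps_0>0$ such that the following hold for all $\kappa\ge3$ and $r\ge1$.
\begin{description}
\item[(i)] \textup{(Undercoupled regime)} If $\kappa\ge4r+2$, then $\xi_t$ fixates and does not cluster, and $\cE_\infty(0)$ has an exponential tail.
\item[(ii)] \textup{(Critical regime)} Suppose that
\[
\textup{(a)}\ \ 1\le\kappa-2r\le\eps_0\kappa,\quad\text{or}\quad\textup{(b)}\ \ \kappa=2r+1,\quad\text{or}\quad\textup{(c)}\ \ \kappa=2r\text{ and $\xi_t$ is the FCA}.
\]
Then $\xi_t$ fluctuates and clusters, and there is $\sigma\in(0,\infty)$ such that
\begin{equation}\label{eq:rate}
\P(\xi_t(0)\ne\xi_t(1))\sim\sigma\sqrt{\Lambda/(\pi t)}.
\end{equation}
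In case \textup{(a)}, $\sigma^2/\kappa^2\to1/12$ as $(\kappa-2r)/\kappa\to0$. In case \textup{(b)},
\begin{equation}\label{eq:sigma}
\sigma^2=\frac{\kappa^2-1}{12}\ \text{ for CCA},\qquad \sigma^2=\frac{(\kappa^2-1)(\kappa^3-2\kappa^2+2\kappa-3)}{12\kappa^3}\ \text{ for FCA}.
\end{equation}
\item[(iii)] \textup{(Overcoupled regime)} If $\kappa/2<r<\kappa-1$, then a.s.\ every site of the FCA is eventually $(\kappa+1)$-periodic, and $\cE_t(0)/t\to1/(\kappa+1)$.
\end{description}
\end{theorem}

For $\kappa=3$, \eqref{eq:sigma} gives $2/3$ and $8/27$. These are the values from \cite{F92} and \cite{LS}, as recorded in \cite{ALS}. We also obtain the limit law of the excitation count, which \cite{ALS} determines for $\kappa=3$ and otherwise bounds up to constants.

\begin{theorem}[Excitation counts]\label{thm:2}
In the setting of Theorem \ref{thm:1}\textup{(ii)}, with $Z,Z'$ independent standard normal variables,
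\[
\frac{\cE_t(0)}{\sigma\sqrt{t/\Lambda}}\xrightarrow{\ d\ }\max(|Z|,|Z'|),\qquad \E\,\cE_t(0)\sim2\sigma\sqrt{t/(\pi\Lambda)}.
\]
\end{theorem}

No further phase occurs between the first two regimes.

\begin{theorem}[Dichotomy]\label{thm:3}
If $\kappa\ge2r+2$, then either $\xi_t$ fixates and does not cluster, or it fluctuates and clusters.
\end{theorem}

\subsection{Related work and discussion}

\subsubsection{Fixation}
For $r=1$, Fisch \cite{F90} proved that the CCA fixates exactly when $\kappa\ge5$. That proof, like those in \cite{BG,ALS} and those for voter models with a confidence threshold \cite{LSc}, weighs moving particles against blockades. We instead count the intervals in which all blockades disappear, using the Cartesian tree \cite{Vui} of a height function. Our heights extend the tournament expansion of \cite{GLS,ALS} to systems with blockades.

\subsubsection{Clustering in the presence of blockades}
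The clustering rates in \cite{F92,LS,ALS} concern systems without blockades. In case (a) of Theorem \ref{thm:1}(ii), blockades of any age can survive, and the side from which one is broken depends on the dynamics. Three-speed ballistic annihilation shows a similar transition as the blockade density varies \cite{HST}, but there particles are not reflected. We use a multiscale induction, driven by an inequality modeled on Spitzer's identity \cite{Spi}. The passage from expected maxima to \eqref{eq:rate} by monotonicity follows an idea of \cite{LS}; a monotone particle density is also used in \cite{FL}. For large even $\kappa$, case (a) includes the FCA with $r=\kappa/2-1$, whose clustering was left open in \cite{ALS}.

\subsubsection{Periodicity}
The idea of a protected periodic block comes from \cite{ALS}, which uses a block of seven sites and then classifies local trajectories. We use four sites and replace the classification by a maximum principle.

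\subsubsection{What remains open}
We do not locate the transition from fixation to clustering, and we do not prove that it is monotone in $r$. Our results confine it, for large $\kappa$, to $1/4-o(1)\le r/\kappa\le(1-\eps_0)/2$. The constant $\eps_0$ is effective but very small. Some restriction on $\kappa$ in case (a) appears necessary, since simulations of the CCA with $(\kappa,r)=(4,1)$ suggest a rate near $t^{-1/3}$ \cite{FKB}. As in \cite{ALS}, the FCA with $r=\kappa-1$ is not treated.

\subsection{Organization}
Section \ref{sec:heights} develops the height dynamics. Section \ref{sec:under} proves Theorem \ref{thm:1}(i) and Theorem \ref{thm:3}. Section \ref{sec:crit} proves Theorem \ref{thm:1}(ii) and Theorem \ref{thm:2}. Section \ref{sec:over} proves Theorem \ref{thm:1}(iii).

\section{Height dynamics for CCA and FCA}\label{sec:heights}

From now on $r\le\kappa-2$, and for CCA also $2r<\kappa$. Put $m=\min(r,\kappa-1-r)\ge1$. Thus $m=r$ when $2r<\kappa$.

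\subsection{Heights and pulls}
A \emph{lift} is a function $H:\Z\to\Z$ congruent mod $\kappa$ to $\eta_0$ for CCA, and to $-X_0$ for FCA. The \emph{heights} are $h_t=H+\cE_t$, so that $\eta_t\equiv h_t$ and $X_t\equiv t-h_t$.

A site $y$ \emph{fires} at time $t$ if $h_t(y)\equiv t\pmod\Lambda$. In CCA all sites always fire, and in FCA firing means having color $0$. A firing site $y$ \emph{pulls} a neighbor $x$ if $h_t(y)-h_t(x)\in\{1,\dots,r\}$ mod $\kappa$. In both models a site is excited exactly when it is pulled. In FCA, the firings of a site divide time into its \emph{cycles}, the first of which may be incomplete.

\begin{lemma}\label{lem:cycle}
In FCA, each neighbor of $x$ pulls $x$ at most once per cycle of $x$. In both models, a site fires in any $2\Lambda$ consecutive steps, and is excited at most $2\lceil s/\Lambda\rceil$ times in $s$ consecutive steps.
\end{lemma}

\begin{proof}
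Only FCA needs a proof. Two firings of a site are at least $\kappa$ steps apart, which gives the last claim. Consider the first time in a cycle of $x$ at which some neighbor pulls $x$ for the second time. At least $\kappa$ steps have passed since its first pull, and $x$ was excited at most twice in these steps. So $x$ has color at least $\kappa-1>r$, a contradiction. Hence cycles last at most $\kappa+2\le2\kappa$ steps.
\end{proof}

\subsection{Open edges}
For an edge $\{x,y\}$ write $\Delta_t=h_t(y)-h_t(x)$. It changes by at most one per step. Since $m\le r<\kappa-m$, we have:
\begin{equation}\label{eq:pull}
\text{if $|\Delta_t|\le m$, an endpoint pulls the other if and only if it fires and is strictly higher.}
\end{equation}

\begin{lemma}\label{lem:trap}
If $|\Delta_t|<d\le m$, then $|\Delta_s|\le d$ for all $s\ge t$. For CCA it suffices that $|\Delta_t|\le d$, where $1\le d\le m$.
\end{lemma}

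\begin{proof}
For CCA, $|\Delta|$ cannot increase while it lies in $[1,m]$, since the lower endpoint is then excited.

For FCA, let $s>t$ be the first time with $|\Delta_s|=d+1$, say $\Delta_s=d+1$. Let $u$ be the last time before $s$ with $\Delta_u=d-1$, so that $\Delta=d$ on $(u,s)$. Then $y$ is excited at times $u$ and $s-1$. By \eqref{eq:pull}, both pulls come from its other neighbor. By Lemma \ref{lem:cycle}, $y$ fires at some $v\in(u,s-1)$. At that time $y$ pulls $x$ and is not excited itself. So $\Delta_{v+1}=d-1$, contrary to the choice of $u$.
\end{proof}

\begin{define}
The \emph{opening time} $\tau$ of the edge $(x,x+1)$ is the first $t$ such that, for some lift, either $|\Delta_t|<m$, or $|\Delta_t|=m$ and the higher endpoint fires. The edge is \emph{open} at times $t\ge\tau$ and \emph{closed} before. If $\tau<\infty$, let $D(x)=H(x+1)-H(x)$ for such a lift. This is well defined because $2m<\kappa$.
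\end{define}

A \emph{profile} is any $H:\Z\to\Z$ whose increments are at most $\kappa$ in absolute value. We define $h_t=H+\cE_t$ for profiles too, although firing and pulling always refer to the colors. An edge is \emph{adapted} to $H$ if it eventually opens and $H(x+1)-H(x)=D(x)$.

\begin{prop}\label{prop:open}
\begin{enumerate}
\item On an open adapted edge, $|\Delta_t|\le m$ and \eqref{eq:pull} applies.
\item If $2r<\kappa$, no pull crosses a closed edge.
\item If the endpoints of an edge have equal colors at some time, the edge is open then. If it is adapted, $|\Delta|\le1$ from then on.
\item Always $|\cE_t(x)-\cE_t(x+1)|\le\kappa$ and $|D(x)|<\kappa$. Hence $|\Delta_t|\le2\kappa$ for every profile.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Lemma \ref{lem:trap}; in FCA, the second way of opening gives $|\Delta_{\tau+1}|=m-1$. Part (2) holds because $m=r$. Part (3) is Lemma \ref{lem:trap} with $d=1$.

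For (4), choose a lift with $0\le\Delta_0<\kappa$. Once $\Delta$ hits $0$ or $\kappa$, it stays within one of that value. So $\Delta_t\in[-1,\kappa+1]$ and $|\Delta_t-\Delta_0|\le\kappa$. Also $D(x)\in\{\Delta_0,\Delta_0-\kappa\}$, with $D(x)=0$ if $\Delta_0=0$.
\end{proof}

Reflection about the midpoint of an edge preserves its opening time and changes the sign of $D$. Below, $\tau$ refers to the edge $(0,1)$ unless another edge is specified.

A \emph{cluster} at time $t\le\infty$ is a maximal interval whose inner edges have opened by time $t$. Suppose $2r<\kappa$, and let $J$ be a finite interval with adapted inner edges. If both boundary edges of $J$ are closed at all times before $t$, then sites of $J$ are pulled only by strictly higher sites of $J$. Therefore
\begin{equation}\label{eq:max}
\max_Jh_t=\max_JH.
\end{equation}
In particular, every finite cluster at time $t$ contains a site with $\cE_t=0$.

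\subsection{Systems in which all edges open}
Consider the following condition. When $2r<\kappa$, its second half holds with $t_*=0$.
\begin{itemize}
\item[(O)] A.s.\ every edge opens, and from a deterministic time $t_*$ on, no pull crosses a closed edge.
\end{itemize}
Under (O), let $H$ be the lift adapted to all edges with $0\le H(0)<\kappa$, and put $v_t=\E|h_t(1)-h_t(0)|$.

\begin{lemma}\label{lem:trace}
Assume \textup{(O)}.
\begin{enumerate}
\item Let $t\ge s\ge t_*$ and $h_t(x_0)=\ell$. There are consecutive sites $x_0,\dots,x_n$, with $n\geq 0$, and times $t>u_0>\dots>u_{n-1}\ge s$ such that $h_s(x_n)\ge\ell$, and $x_{i+1}$ pulls $x_i$ from height $\ell-1$ to $\ell$ at time $u_i$. In particular,
\begin{equation}\label{eq:cone}
h_t(x)\le t_*+\max_{|y-x|\le t}H(y).
\end{equation}
\item For $t\ge t_*$, $\ v_t-v_{t+1}\ge2\,\P\big(\text{$0$ is excited at time $t$ and both neighbors are higher}\big)$.
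\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $h_s(x_i)<\ell$, let $u_i$ be the time at which $x_i$ is pulled to height $\ell$, and let $x_{i+1}$ be a neighbor that pulls it. Then $h_{u_i}(x_{i+1})\ge\ell$, so we can iterate. The times decrease, so the path is self-avoiding and terminates. Taking $s=t_*$ gives \eqref{eq:cone}.

(2) Raise the excited even sites first and the excited odd sites second. When a site is raised, it has a strictly higher neighbor. So the sum of $|\Delta|$ over its two edges does not increase, and it drops by $2$ if both neighbors were higher at time $t$. Now take expectations, using invariance under even shifts.
\end{proof}

\begin{lemma}\label{lem:closed}
Consider FCA with $2r\ge\kappa-1$. If $y$ fires at time $t$ and the edge $\{x,y\}$ is still closed at time $t+\kappa$, then $X_t(x)\in[m+1,r]$.
\end{lemma}

\begin{proof}
Let $d=X_t(x)$. If $d\le m$, the edge is open at time $t$. If $d>r$, then $x$ fires after $\kappa-d\le m$ steps. At that time $y$ has a color in $[1,m]$, so the edge is open.
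\end{proof}

\section{The undercoupled regime}\label{sec:under}

In this section $\kappa\ge2r+2$. If $\P(\tau=\infty)>0$, then by ergodicity all clusters at time $\infty$ are finite. Each contains a site that is never excited, so Proposition \ref{prop:open}(4) gives fixation. Also $\P(\xi_t(0)\ne\xi_t(1))\ge\P(\tau=\infty)$ by Proposition \ref{prop:open}(3), so there is no clustering.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:1}(i)}]
Let $I_t$ be the cluster of the origin at a finite time $t$. Colors alternating between $0$ and $\lfloor\kappa/2\rfloor$ on a long interval keep its central edge closed up to time $t$. So $\P(\tau>t)>0$, and $I_t$ is a.s.\ finite. Take a lift $H$ adapted to the inner edges of $I_t$. We claim that
\begin{equation}\label{eq:lake}
\text{every interval $J\subsetneq I_t$ has a neighbor $y\in I_t$ with } H(y)\le r+\max_JH.
\end{equation}
Indeed, let $s\le t$ be the first time at which an edge $\{x,y\}$ with $x\in J$ and $y\in I_t\setminus J$ opens. By \eqref{eq:max}, $H(y)\le h_s(y)\le h_s(x)+r\le r+\max_JH$.

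Form the Cartesian tree of $H$ on $I_t$. Its root is the leftmost maximizer of $H$, and its two subtrees are built recursively from the intervals on either side of the root. The subtree of a non-root vertex $v$ occupies an interval $J$ with $\max_JH=H(v)$. The neighbors of $J$ in $I_t$ are ancestors of $v$, so they are at least as high as the parent of $v$. By \eqref{eq:lake}, a left child lies below its parent by an amount in $\{1,\dots,r\}$, and a right child by an amount in $\{0,\dots,r\}$.

Let $a_n$ count binary trees with $n$ vertices whose edges carry such labels. The labeled tree determines the $n-1$ color differences in $I_t$. These differences are independent and uniform, so
\[
\P(|I_t|=n)\le n\,a_n\,\kappa^{-(n-1)}.
\]
The series $A(z)=\sum_na_nz^n$ satisfies $A=z(1+rA)(1+(r+1)A)$. Put $\alpha=1/\sqrt{r(r+1)}$ and $\mu=2r+1+2\sqrt{r(r+1)}$. Then $(1+r\alpha)(1+(r+1)\alpha)=\mu\alpha$, and induction on the depth of the trees gives $A(1/\mu)\le\alpha<1$. Hence $a_n\le\mu^n$, where $\mu<4r+2\le\kappa$.

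Thus $|I_t|$ has an exponential tail uniformly in $t$, and so does $|I_\infty|$. In particular $\P(\tau=\infty)>0$. Finally, $\cE_\infty(0)\le\kappa|I_\infty|$ by Proposition \ref{prop:open}(4), because $I_\infty$ contains a site that is never excited.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:3}}]
It remains to treat the case $\P(\tau=\infty)=0$, in which (O) holds. The increments of $H$ are ergodic, bounded and centered. So \eqref{eq:cone} gives $\cE_t(0)=o(t)$ a.s.\ and in mean. If an open edge has unequal colors, one of its endpoints is excited within $2\Lambda$ steps. Hence
\[
\sum_{t<T}v_t\le2\kappa\sum_{t<T}\P(\xi_t(0)\ne\xi_t(1))\le2\kappa\sum_{t<T}\P(\tau>t)+8\kappa\Lambda\,\E\,\cE_{T+2\Lambda}(0)=o(T).
\]
Since $v_t$ is nonincreasing, $v_t\to0$ and the system clusters.

Suppose it does not fluctuate. By Proposition \ref{prop:open}(4) and ergodicity, it fixates. All heights then converge to a common value, which equals $\max H$ by \eqref{eq:cone}. So some site is never excited. Hence, for some color $c$, the following event has positive probability: in the dynamics on $[0,\infty)$, the origin starts with color $c$ and is never excited.

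Place a copy of this event on $[1,\infty)$ and its mirror image on $(-\infty,-1]$, and give the origin color $c+\lfloor\kappa/2\rfloor$. This has positive probability. None of $-1,0,1$ is ever excited, so the edges at the origin never open, a contradiction.
\end{proof}

\section{The critical regime}\label{sec:crit}

The following proposition is proved in Sections \ref{sec:quiet}--\ref{sec:bc}. Section \ref{sec:rates} deduces the two limit theorems from it.

\begin{prop}\label{prop:main}
In each case of Theorem \ref{thm:1}\textup{(ii)}, condition \textup{(O)} holds and $\P(\tau>t)=O(t^{-3/4})$. Moreover $\E\max_{|x|\le n}H(x)^2=O(n)$, and $u\mapsto H(\lfloor nu\rfloor)/\sqrt n$ converges in law to $\sigma$ times a two-sided standard Brownian motion. The constant $\sigma>0$ has the properties stated in Theorem \ref{thm:1}\textup{(ii)}.
\end{prop}

We use Donsker's theorem in the following form \cite{Bil}. The partial sums $S_n$ of a bounded, centered, stationary, finitely dependent sequence converge under diffusive scaling to Brownian motion with variance $\lim_n\E S_n^2/n$. In Sections \ref{sec:quiet}--\ref{sec:multi} we assume $2r<\kappa$.

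\subsection{Quiet sites and periodic colorings}\label{sec:quiet}
Fix $t$ and call $x$ \emph{quiet} if $\cE_t(x)=0$. Let $\nu_t=\P(\cE_t(0)=0)$. Between two edges that are closed at time $t$ there is a quiet site, by \eqref{eq:max}. The ergodic theorem therefore gives
\begin{equation}\label{eq:taunu}
\P(\tau>t)\le\nu_t.
\end{equation}
Let $q_n(t)$ be the fraction of the $\kappa^n$ colorings of $\Z$ with period $n$ that have a quiet site.

\begin{lemma}\label{lem:spitzer}
For every $N\ge1$, $\ \displaystyle\nu_t\le\frac{e^2}{N}\exp\Big(\sum_{n\le N}\frac{q_n(t)}{n}\Big)$.
\end{lemma}

\begin{proof}
Assume $\nu_t>0$. Call a word $w_0\cdots w_n$, $n\ge1$, a \emph{valley} of length $n$ if, in the dynamics on the path $\{0,\dots,n\}$, the quiet sites are exactly $0$ and $n$. Up to time $t$, a quiet site evolves freely and decouples its two sides. So the word between consecutive quiet sites is a valley. Conversely, if valleys are glued along common end letters, the quiet sites are exactly the junctions.

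Let $s=e^{-1/N}$. Let $V$ be the $\kappa\times\kappa$ matrix whose $(c,c')$ entry is the sum of $(s/\kappa)^{\text{length}}$ over valleys from $c$ to $c'$. It is finite, nonnegative and, by reflection, symmetric. Let $\lambda=\lambda_1\ge\lambda_2\ge\cdots$ be its eigenvalues.

Among the $n$-periodic colorings with $b$ quiet sites per period, a fraction $b/n$ have a quiet origin. Hence
\[
\sum_{n\ge1}\frac{s^n}{n}q_n(t)=\sum_{b\ge1}\frac{\operatorname{tr}V^b}{b}.
\]
The left side is finite, so all eigenvalues lie in $(-1,1)$. Since $-\log(1-u)\ge u$ and $\operatorname{tr}V\ge0$, the right side equals
\[
-\sum_i\log(1-\lambda_i)\ge-\log(1-\lambda)+\operatorname{tr}V-\lambda\ge-\log(1-\lambda)-1.
\]

We now bound $\lambda$ from below. Let $0<\nu<\nu_t$ and $b=\lceil\nu L\rceil$. With probability tending to one as $L\to\infty$, the interval $[0,L]$ contains $b$ consecutive valleys. For a given starting point this has probability at most $s^{-L}\kappa^{-1}\mathbf 1^{\mathsf T}V^b\mathbf 1\le s^{-L}\lambda^b$. Thus $1-o(1)\le(L+1)s^{-L}\lambda^{\nu L}$, which gives $\lambda\ge s^{1/\nu}$. Letting $\nu\uparrow\nu_t$, we get $1-\lambda\le1/(N\nu_t)$.

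Therefore $\log(N\nu_t)\le1+\sum_ns^nq_n(t)/n$. The terms with $n>N$ contribute less than $1$.
\end{proof}

\subsection{The spread of height and of influence}
The first lemma says that a high site raises its surroundings, with a bounded loss at each exceptional edge.

\begin{lemma}\label{lem:flood}
Let $H$ be a profile and let $x_0,\dots,x_n$ be consecutive sites. Suppose that all but $B$ of the edges between them are adapted and open at time $s$. If $i\ge n+H(x_0)-\min_lH(x_l)$, then $h_{s+2\Lambda i}(x_n)\ge H(x_0)-2\kappa B$.
\end{lemma}

\begin{proof}
Let $\mu=\min_lH(x_l)$, and let $B_l$ count the exceptional edges between $x_0$ and $x_l$. We show that for all $i\ge0$ and $0\le l\le n$,
\[
h_{s+2\Lambda i}(x_l)\ge\min\{H(x_0),\,\mu+i-l\}-2\kappa B_l .
\]
This is clear if $i=0$ or $l=0$. If the edge $\{x_{l-1},x_l\}$ is exceptional, use the case $(i,l-1)$ and $|\Delta|\le2\kappa$. Otherwise, since $x_{l-1}$ fires in any $2\Lambda$ steps, $h_{u+2\Lambda}(x_l)\ge\min\{h_u(x_l)+1,h_u(x_{l-1})\}$ for $u\ge s$. Now use the cases $(i-1,l)$ and $(i-1,l-1)$.
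\end{proof}

For $t\ll\Lambda\kappa^2$, the light cone is much wider than the region that actually affects a site. The next lemma gives a bound that is uniform in $\kappa$: influence cannot climb quickly.

\begin{lemma}\label{lem:local}
Consider two colorings that agree on $[z^-,z^+]$, where $z^-<0$ and $z^+>1$, and a profile $H$. Call $z^+$ \emph{shielded} if either $z^+-1>2t/\Lambda$, or there is $y\in[1,z^+]$ with
\[
H(y)-H(z^+)>4t/\Lambda+2+3\kappa B,
\]
where $B$ counts the edges of $[y,z^+]$ that fail to be adapted in at least one of the two trajectories. Define shielding of $z^-$ by reflection about $1/2$. If both $z^\pm$ are shielded, the two trajectories agree at $0$ and $1$ up to time $t$.
\end{lemma}

\begin{proof}
Let $\theta(w)$ be the first time at which the trajectories differ at $w$. Suppose $\theta(w_0)\le t$ for some $w_0\in\{0,1\}$. If $w\in[z^-,z^+]$ and $\theta(w)<\infty$, then at time $\theta(w)-1$ some neighbor $w'$ pulls $w$ in one trajectory, while $w$ is not pulled in the other. So $\theta(w')<\theta(w)$. Iterating, we get consecutive sites $w_0,\dots,w_n$ ending at $z^-$ or $z^+$, say at $z^+$. Write $\theta_i=\theta(w_i)$.

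We have $\theta_i-\theta_{i+1}\ge\Lambda/2$. This is clear for CCA. For FCA, $w_{i+1}$ has a color in $[1,r]$ in both trajectories at time $\theta_{i+1}-1$, and it fires in one of them at time $\theta_i-1$. This takes at least $\kappa-r\ge\kappa/2$ steps. Hence $z^+-1\le n\le2t/\Lambda$.

Let $L_i$ be the larger of the two heights of $w_i$ at time $\theta_i$. Consider the trajectory in which $w_{i+1}$ pulls $w_i$. If their edge is adapted there, then $L_i\le h_{\theta_i-1}(w_{i+1})$. Otherwise the same holds with $3\kappa$ added to the right side. By Lemma \ref{lem:cycle},
\[
h_{\theta_i-1}(w_{i+1})\le L_{i+1}+2\lceil(\theta_i-\theta_{i+1})/\Lambda\rceil\le L_{i+1}+4(\theta_i-\theta_{i+1})/\Lambda,
\]
and $L_n\le H(z^+)+2\theta_n/\Lambda+2$. Each $y\in[1,z^+]$ equals some $w_i$, and summing gives $H(y)\le L_i\le H(z^+)+4t/\Lambda+2+3\kappa B$. So $z^+$ is not shielded.
\end{proof}

\subsection{The multiscale induction: case (a)}\label{sec:multi}
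In this subsection all constants, including the meaning of ``large'', are absolute. For $k\ge0$ set
\[
R_k=k^62^k,\qquad t_k=\Lambda k\,\lceil2^k+\kappa2^{k/2}\rceil .
\]
Call the edge $(x,x+1)$ \emph{$0$-resolved} if its initial colors are at cyclic distance less than $r$. For $k\ge1$, call it \emph{$k$-resolved} if all colorings that agree with $\xi_0$ on $[x-R_k,x+1+R_k]$ open it by time $t_k$, all with the same value of $D(x)$. These events increase with $k$. Let $p_k$ be the probability that a given edge is not $k$-resolved. Then $p_0=(\kappa-2r+1)/\kappa\le2\eps_0$.

Put $D_k(x)=D(x)$ if the edge is $k$-resolved, and $D_k(x)=0$ otherwise. This variable depends only on the colors in $[x-R_k,x+1+R_k]$, and it is centered by reflection symmetry. Let $H_k$ be the profile with increments $D_k$ and $H_k(0)=0$. The $D_0(x)$ are i.i.d., symmetric and bounded by $\kappa/2$. Their variance is $\sigma_0^2=(r-1)r(2r-1)/(3\kappa)$, and $\sigma_0\ge\kappa/4$ if $p_0\le1/100$.

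We will prove by induction that
\begin{equation}\label{eq:ind}
p_i\le2^{-0.9i}.
\end{equation}

\begin{lemma}\label{lem:pert}
Let $k\ge1$, and suppose \eqref{eq:ind} holds for all $i<k$. Then for all $n$,
\[
\Big\|\max_{0\le x\le n}|H_k(x)-H_{k-1}(x)|\Big\|_2\le Cp_0^{1/20}2^{-k/10}\kappa\sqrt n .
\]
\end{lemma}

\begin{proof}
Call an edge \emph{bad} if it is not $(k-1)$-resolved. Then $D_k-D_{k-1}$ vanishes off bad edges and is bounded by $\kappa$. If $i<k$ and two edges are more than $2R_i+1$ apart, they are both bad with probability at most $\min(p_{k-1},p_i^2)\le p_{k-1}^{1/2}p_i$. Hence
\begin{align*}
w:=\sum_{|d|\le2R_k+1}\P\big(\text{$(0,1)$ and $(d,d+1)$ are bad}\big)&\le3p_{k-1}+4p_{k-1}^{1/2}\sum_{i<k}R_{i+1}p_i\\
&\le Cp_{k-1}^{1/2}k^62^{0.1k}\le Cp_0^{1/10}2^{-k/5}.
\end{align*}
The last step uses $p_{k-1}^{1/2}\le p_0^{1/10}2^{-0.36(k-1)}$.

Cut the edges of $[0,n]$ into blocks of $2R_k+1$ edges, the last possibly shorter. If $N_b$ counts the bad edges in block $b$, then $\sum_b\E N_b^2\le nw$. Partial sums of $D_k-D_{k-1}$ inside block $b$ are at most $\kappa N_b$ in absolute value. The full block sums are centered, and those with $b$ of the same parity are independent. Apply Doob's inequality to each parity class, and bound $\max_bN_b^2$ by $\sum_bN_b^2$. The norm in question is then at most $5\kappa\sqrt{nw}$.
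\end{proof}

\begin{lemma}\label{lem:block}
There are integers $K,n_0$ and a constant $\eps_1>0$ with the following property. Let $p_0\le\eps_1$, $n\ge n_0$ and $j=j(n):=\lfloor\frac34\log_2n\rfloor$, and suppose \eqref{eq:ind} holds for $i\le j$. Let $B$ count the edges of $[0,n]$ that are not $j$-resolved. Then with probability at least $0.95$,
\begin{equation}\label{eq:good}
B\le n^{0.4},\qquad|H_j(n)|\ge\frac{2\kappa\sqrt n}{K},\qquad\max_{[0,n]}|H_j|\le\frac{K\kappa\sqrt n}{3}.
\end{equation}
This holds both under $\P$ and for a uniformly random $n$-periodic coloring.
\end{lemma}

\begin{proof}
For large $n$ we have $R_j\le n/10$. In both settings any $n$ consecutive colors are independent. So $H_0$ on $[0,n-1]$ has the same law in both settings. The same is true of the variables $D_0,D_j$ and the $j$-resolved edges on each half of $[0,n]$.

We have $\E B=np_j\le2n^{0.325}$, so $B\le n^{0.4}$ with probability at least $0.99$ for large $n$. By the Berry--Esseen and Kolmogorov inequalities, we can fix $K\ge3$ so that for large $n$, with probability at least $0.97$,
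\[
|H_0(n-1)|\ge4\kappa\sqrt n/K\quad\text{and}\quad\max_{[0,n-1]}|H_0|\le K\kappa\sqrt n/6.
\]
Now sum Lemma \ref{lem:pert} over $k\le j$ on each half of $[0,n]$. For small $\eps_1$ we get $\max_{[0,n]}|H_j-H_0|\le\kappa\sqrt n/K$ with probability at least $0.99$. These three events imply \eqref{eq:good} for large $n$.
\end{proof}

\begin{prop}\label{prop:ind}
If $\eps_0$ is small enough, then \eqref{eq:ind} holds for all $i$.
\end{prop}

\begin{proof}
Assume $p_0\le\eps_1$. We show that there is an absolute $k_0$ such that, for $k\ge k_0$, \eqref{eq:ind} for all $i<k$ implies \eqref{eq:ind} for $i=k$. This suffices: if $2\eps_0\le\min(\eps_1,2^{-k_0})$, the cases $i<k_0$ follow from $p_i\le p_0$.

\emph{Step 1: most edges are open at time $t_k$.} Let $n_0\le n\le2^k$ and $j=j(n)\le3k/4$. Consider an $n$-periodic coloring satisfying \eqref{eq:good}. Then $H_j(x+n)=H_j(x)+H_j(n)$, and $H_j$ oscillates by at most $K\kappa\sqrt n$ on any interval of length $n$. Given a site $x$, choose $x_0=x\pm n$ with $H_j(x_0)=H_j(x)+|H_j(n)|$. By Lemma \ref{lem:flood}, at time $t_j+2\Lambda\lceil n+K\kappa\sqrt n\rceil$ the height of $x$ is at least
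\[
H_j(x)+|H_j(n)|-2\kappa B>H_j(x),
\]
after enlarging $n_0$ if necessary. This time is at most $(3/4+2K/k)t_k\le t_k$ for large $k$. So no site is quiet at time $t_k$, and $q_n(t_k)\le0.05$. Now \eqref{eq:taunu} and Lemma \ref{lem:spitzer} with $N=2^k$ give
\[
\P(\tau>t_k)\le C2^{-0.95k}.
\]

\emph{Step 2: the trajectory of an edge is local.} We bound the probability that the colors in $[-R_k,1+R_k]$ fail to determine the trajectory at $0$ and $1$ up to time $t_k$. If $\kappa\le2^{k/2}$, then $2t_k/\Lambda\le6k2^k<R_k$, and this probability is zero by Lemma \ref{lem:local}.

Otherwise $t_k/\Lambda\le3k\kappa2^{k/2}$. Take $n=k^32^k$ and $j=j(n)$, so that $j<k$ for large $k$. Call a block $[y,y+n]$ a \emph{drop} if $H_j(y)-H_j(y+n)\ge2\kappa\sqrt n/K$ and at most $n^{0.4}$ of its edges are not $j$-resolved. By Lemma \ref{lem:block} and reflection symmetry, a block is a drop with probability at least $1/3$.

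Consider the blocks $[(2l-1)n,2ln]$ for $1\le l\le k^2$. Whether they are drops depends on disjoint sets of colors in $[1,R_k]$. For any coloring that agrees with $\xi_0$ on $[-R_k,1+R_k]$, their $j$-resolved edges are adapted to $H_j$ in both trajectories. For large $k$,
\[
2\kappa\sqrt n/K-3\kappa n^{0.4}\ge\kappa k^{3/2}2^{k/2}/K>4t_k/\Lambda+2,
\]
so the right endpoint of a drop is shielded. The left side is symmetric. By Lemma \ref{lem:local}, the failure probability is at most $2(2/3)^{k^2}$.

The opening time and $D(0)$ are determined by the trajectory of the edge up to its opening. So the two steps give $p_k\le C2^{-0.95k}+2(2/3)^{k^2}\le2^{-0.9k}$ for large $k$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:main} in case (a)}]
We have $\P(\tau>t_k)\le2^{-0.9k}$, and $t_k=O(k2^k)$ for fixed $\kappa$. This gives (O) and $\P(\tau>t)=O(t^{-3/4})$. Also $H_k\to H-H(0)$ pointwise a.s., so Lemma \ref{lem:pert} yields
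\begin{equation}\label{eq:approx}
\Big\|\max_{|x|\le n}|H(x)-H(0)-H_k(x)|\Big\|_2\le C2^{-k/10}\kappa\sqrt n .
\end{equation}
The case $k=0$ and Doob's inequality give the moment bound.

Each $H_k$ satisfies Donsker's theorem with some variance $\sigma_k^2$. By Lemma \ref{lem:pert}, $\sigma_k$ converges to a limit $\sigma$ with $|\sigma-\sigma_0|\le Cp_0^{1/20}\kappa$. Hence $\sigma>0$ for small $\eps_0$, and $\sigma^2/\kappa^2\to1/12$ as $p_0\to0$. Since \eqref{eq:approx} is uniform in $n$ after scaling, the invariance principle passes from $H_k$ to $H$.
\end{proof}

\subsection{Cases (b) and (c)}\label{sec:bc}
We show that all edges open by a deterministic time $t_*$. Then (O) holds, and $D$ is bounded, centered and finitely dependent. Donsker's theorem applies, and the moment bound follows from Doob's inequality on residue classes. It remains only to compute $\sigma$ in case (b) and to show $\sigma>0$ in case (c).

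\subsubsection{CCA with $\kappa=2r+1$}
All edges are open at time $0$. The $D(x)$ are i.i.d.\ uniform on $\{-r,\dots,r\}$, so $\sigma^2=(\kappa^2-1)/12$.

\subsubsection{FCA with $\kappa=2r+1$}
Since $m=r$, Lemma \ref{lem:closed} gives $\tau\le3\kappa$. Let $Y(x)\in[-r,r]$ be congruent to $X_0(x)-X_0(x+1)$. Let $F(x)$ be the indicator that
\[
(X_0(x-1),X_0(x),X_0(x+1))=(-j,a,a+r)\quad\text{for some $a\ge1$, $j\ge0$ with $a+j\le r$},
\]
and let $G(x)$ be the indicator of the mirror image of this event. We claim that
\[
D(x)=Y(x)+\kappa F(x)-\kappa G(x+1).
\]
If $|Y(x)|<r$, the edge is open at time $0$. By symmetry it remains to consider $Y(x)=-r$, with colors $a$ and $a+r$. The edge opens with $D(x)=-r$ unless $x$ is excited before it first fires. That happens exactly when $a\in[1,r]$ and $x-1$ fires at a time $j\le r-a$, that is, when $F(x)=1$. In that case $x+1$ fires at time $r+1-a$, while $x$ has color $r$, and $D(x)=r+1$. This proves the claim.

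So $\sigma^2$ is the asymptotic variance of $\sum_x(Y(x)+\kappa\phi(x))$, where $\phi=F-G$. Grouping triples by $i=a+j$, we find
\[
\E Y(0)^2=\frac{r(r+1)}3,\qquad\E\phi(0)^2=\frac{r(r+1)}{\kappa^3},\qquad\E[\phi(0)(Y(-1)+Y(0))]=-\frac2{\kappa^3}\sum_{i=1}^ri(r+i).
\]
Next, $\phi(0)\phi(1)=0$, because the middle color of a triple lies in $[1,r]$ and its outer colors do not. For $0\le j\le r$,
\[
\E[\phi(0)\mid X_0(1)=-j]=-\E[\phi(2)\mid X_0(1)=-j]=(2j-r)/\kappa^2,
\]
and both sides vanish for other colors. So $\E\phi(0)\phi(2)=-r(r+1)(r+2)/(3\kappa^5)$. All other covariances vanish. Therefore
\[
\sigma^2=r(r+1)\Big(\frac13+\frac1\kappa-\frac{2(5r+1)}{3\kappa^2}-\frac{2(r+2)}{3\kappa^3}\Big),
\]
which is \eqref{eq:sigma}.

\subsubsection{FCA with $\kappa=2r$}
Here $r\ge2$ and $m=r-1$. Let $\{x,y\}$ be an edge, and let $y'$ be the other neighbor of $y$. Suppose $y$ fires at time $a$ and the edge is still closed at time $a+3\kappa$.

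By Lemma \ref{lem:closed}, $x$ has color $r$ at time $a$, so it next fires at $a+r+1$ or $a+r+2$. At that time $y$ has color $r$, by the same lemma, and $y$ has been excited at most once since time $a$. So $x$ fires at $a+r+1$, and $y'$ pulls $y$ at a time $a+d$ with $1\le d\le r$. Exchanging the roles of $x$ and $y$, we see that $y$ next fires at $a+\kappa+2$.

This is at least $r+2$ steps after the firing of $y'$, too late to pull $y'$ in that cycle. So $y'$ fires again by time $a+d+\kappa+1$. Its following firing is no earlier than $a+d+2\kappa>a+\kappa+2+r$. Hence the offset $d$ strictly decreases from one cycle of $y$ to the next. This can go on for at most $r$ cycles, so $\tau\le t_*:=(r+4)(\kappa+2)$.

To see that $\sigma>0$, let $M=2t_*+4$. Compare the word $0^M1^M\cdots(\kappa-1)^M0^M$ with the all-zero word of the same length. Each of the $\kappa$ color changes in the first word opens with $D=-1$, and all other values of $D$ are the same for the two words. Partition $[0,n]$ into blocks of this length. Condition on which blocks carry one of the two words, and on all colors outside those blocks. Each such block contributes $\kappa^2/4$ to the conditional variance of $H(n)-H(0)$, and their expected number is linear in $n$. So $\sigma>0$, and Proposition \ref{prop:main} is proved.

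\subsection{Clustering rate and excitation counts}\label{sec:rates}
Now $\kappa$ and $r$ are fixed, and $H$ is the lift adapted to all edges. By \eqref{eq:cone} and Proposition \ref{prop:main},
\begin{equation}\label{eq:second}
\E\,\cE_t(0)^2=O(t).
\end{equation}
Call an edge \emph{settled} at time $s$ if its endpoints had equal colors at some time $u\le s$. From then on $|\Delta|\le1$. If an edge is open at time $t$ but unsettled at time $2t$, its lower endpoint is pulled at least $\lfloor t/(2\Lambda)\rfloor$ times. So \eqref{eq:second} and Chebyshev's inequality give
\begin{equation}\label{eq:settle}
\P(\text{$(0,1)$ is unsettled at time $s$})=O(s^{-3/4}).
\end{equation}

\begin{lemma}\label{lem:sand}
Let $s\ge t_*$, and let $B$ count the edges of $[-j\Lambda,j\Lambda]$ that are unsettled at time $s$. Then
\[
\max_{|y|\le j}h_s(y)-2\kappa B\le h_{s+j\Lambda}(0)\le\max_{|y|\le j+B}h_s(y).
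\]
\end{lemma}

\begin{proof}
Let $\{x,y\}$ be settled at time $u$. Then $h_{u+\Lambda}(x)\ge h_u(y)$. Indeed, while $x$ stays at height $h_u(y)-1$, the site $y$ cannot rise, so it fires within $\Lambda$ steps and pulls $x$. Across an unsettled edge we lose at most $2\kappa$. This gives the lower bound.

For the upper bound, take the path of Lemma \ref{lem:trace}(1) from the origin at time $s+j\Lambda$. It has at most $j\Lambda$ steps. A pull to height $\ell$ across a settled edge comes from a site of height exactly $\ell$, so it occurs at a time congruent to $\ell$ mod $\Lambda$. There are $j$ such times, so the path has at most $j+B$ steps.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:2}}]
Write $t=s+j\Lambda$ with $t^{3/4}\le s<t^{3/4}+\Lambda$. By Lemma \ref{lem:sand} and \eqref{eq:cone},
\[
\max_{|y|\le j}H(y)-2\kappa B\le H(0)+\cE_t(0)\le t_*+\max_{|y|\le j+B+s}H(y).
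\]
Here $j\sim t/\Lambda$ and $s=o(t)$, and $\E B=O(t^{7/16})=o(\sqrt t)$ by \eqref{eq:settle}. By Proposition \ref{prop:main}, $\cE_t(0)/(\sigma\sqrt{t/\Lambda})$ converges in law to the maximum of a two-sided Brownian motion on $[-1,1]$. By the reflection principle this has the law of $\max(|Z|,|Z'|)$, whose mean is $2/\sqrt\pi$. The means converge by \eqref{eq:second}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:1}(ii)}]
Fluctuation follows from Theorem \ref{thm:2}. By \eqref{eq:settle}, $\P(\xi_t(0)\ne\xi_t(1))=v_t+O(t^{-3/4})$, so it suffices to find the asymptotics of $v_t$.

Let $c_s$ be the probability that both neighbors of the origin are higher than it at time $s\ge t_*$. Lemma \ref{lem:sand} with $j=1$, together with \eqref{eq:settle}, gives
\[
\E[\cE_{s+\Lambda}(0)-\cE_s(0)]=v_s-c_s+O(s^{-3/4}).
\]
If both neighbors are higher and both edges are settled, the origin is excited within $\Lambda$ steps. At the first such time both neighbors are still higher. So Lemma \ref{lem:trace}(2) gives $2c_s\le v_s-v_{s+\Lambda}+O(s^{-3/4})$. Summing over multiples of $\Lambda$,
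\[
\sum_{j<n}v_{j\Lambda}=\E\,\cE_{n\Lambda}(0)+O(n^{1/4})\sim2\sigma\sqrt{n/\pi}.
\]
An eventually monotone sequence whose partial sums are asymptotic to $2c\sqrt n$ is itself asymptotic to $c/\sqrt n$ \cite[XIII.5]{Fel}. Since $v_t$ is nonincreasing for $t\ge t_*$, we obtain \eqref{eq:rate}.
\end{proof}

\section{The overcoupled FCA}\label{sec:over}

Let $\kappa/2<r\le\kappa-2$ and fix a lift. The integer $t-h_t(x)$ increases by $0$ or $1$ per step and never pauses at a multiple of $\kappa$. Let $T_n(x)$ be the time at which it equals $n\kappa$. This is defined for all large $n$, and these are the firing times of $x$. The cycle that starts at $T_n(x)$ lasts $\kappa$ steps plus the number of excitations in it.

Let $\{x,y\}$ be an open adapted edge. At time $t=T_n(y)$ we have $t-h_t(x)=n\kappa+\Delta_t$ with $|\Delta_t|\le m$. So by \eqref{eq:pull},
\begin{equation}\label{eq:T}
\text{$y$ pulls $x$ in the cycle starting at $T_n(x)$ if and only if $T_n(y)>T_n(x)$,}
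\end{equation}
and the pull occurs at time $T_n(y)$.

\begin{lemma}\label{lem:core}
If the sites $0,1,2,3$ start with colors $0,0,r,r$, then sites $1$ and $2$ are $(\kappa+1)$-periodic, whatever the other colors.
\end{lemma}

\begin{proof}
First let the sites $1,2$ evolve in isolation. Site $2$ is pulled at time $0$ and fires at time $p=\kappa+1-r$. Since $p\le r$, it pulls site $1$. Then site $1$ fires at time $\kappa+1$, when site $2$ has color $r$. So the isolated pair has period $\kappa+1$.

It suffices to show that $0$ never pulls $1$ and $3$ never pulls $2$. Up to the first such pull, the pair moves as in isolation. Take a lift with $H(0)=H(1)=0$ and $H(2)=H(3)=-r$, so that both outer edges are open and adapted from time $0$. We have $T_0(0)=T_0(1)=0$. Also $T_1(3)\le p$, because only site $4$ can pull site $3$ before site $2$ fires.

Let $(y,x)$ be $(0,1)$ or $(3,2)$. By \eqref{eq:T}, a first pull of $x$ by $y$ requires an index $n$ with
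\[
T_n(y)\le T_n(x)\quad\text{and}\quad T_{n+1}(y)>T_{n+1}(x)=T_n(x)+\kappa+1.
\]
If $T_n(y)=T_n(x)$, then $x$ does not pull $y$ in this cycle of $y$, which therefore lasts at most $\kappa+1$ steps. If $T_n(y)<T_n(x)$, the cycle lasts at most $\kappa+2$ steps. In both cases $T_{n+1}(y)\le T_n(x)+\kappa+1$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:1}(iii)}]
A.s.\ the block of Lemma \ref{lem:core} occurs infinitely often in both directions. Call the two middle sites of such a block \emph{core} sites. A core site has $\cE_t=t/(\kappa+1)+O(1)$. By Proposition \ref{prop:open}(4), so does every site, with a constant depending on the site and the coloring.

Take a lift adapted to all edges that open, and put $g_n(x)=T_n(x)-n(\kappa+1)$. Then $g_n(x)$ is bounded in $n$ for each $x$. We show that it is eventually constant. This suffices, since the firing times of a site and of its two neighbors determine its colors.

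Suppose $x$ lies on an edge $\{x,y\}$ that never opens. By Lemma \ref{lem:closed}, each firing of either endpoint pulls the other. By Lemma \ref{lem:cycle}, $y$ must then fire between any two firings of $x$. So $x$ is excited in every complete cycle. Hence $g_n(x)$ is nondecreasing and bounded, and so eventually constant.

Now fix an interval whose endpoints are core sites. Let $U$ be the set of its sites at which $g_n$ is not eventually constant, and suppose $U\ne\emptyset$. Both edges at a site $x\in U$ open. So \eqref{eq:T} gives, for large $n$,
\begin{equation}\label{eq:g}
g_{n+1}(x)-g_n(x)=\#\big\{g\in\{g_n(x-1),g_n(x+1)\}:g>g_n(x)\big\}-1,
\end{equation}
where equal values count once because they give simultaneous pulls.

Choose $x\in U$ maximizing $\bar g=\limsup_ng_n(x)$. Then $g_n(x)$ jumps from $\bar g-1$ to $\bar g$ infinitely often. By \eqref{eq:g}, each such jump needs two distinct higher values at the neighbors, so one of them is at least $\bar g+1$. Hence some neighbor $y$ has $\limsup_ng_n(y)\ge\bar g+1$. By maximality $y\notin U$, so $g_n(y)\ge\bar g+1>g_n(x)$ for all large $n$. Then \eqref{eq:g} shows that $g_n(x)$ is eventually nondecreasing, hence eventually constant. This contradicts $x\in U$.
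\end{proof}

\end{document}
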